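# Lawrence–Krammer–Bigelow representations of surface braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the compact orientable surfaces whose braid groups have a finite-dimensional representation containing the Lawrence–Krammer–Bigelow representation. They are those of genus at most one, other than the sphere. From genus two on, with or without boundary, all eigenvalues of a half twist are roots of unity in every linear representation, and the braid groups are not CAT(0). In genus one we also construct a faithful homological representation of the whole mapping class group, over the group ring of a virtually nilpotent group.

## 1 Introduction

Let $M$ be a compact, connected, orientable surface, possibly with boundary, and let $\mathcal P=\{P_1,\dots,P_n\}$ be a set of interior points. The *braid group* $B_n(M)$ is the fundamental group, based at $\mathcal P$, of the space of $n$-element subsets of the interior of $M$. A disc containing $\mathcal P$ gives a homomorphism from Artin's group $B_n$ to $B_n(M)$. We write $\sigma_1,\dots,\sigma_{n-1}$ for the standard generators in both groups. For closed surfaces, short presentations of $B_n(M)$ were found in [GM].

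We write $\mathrm{Mod}(M,\mathcal P)$ for the group of isotopy classes of orientation preserving homeomorphisms that fix $\partial M$ pointwise and preserve $\mathcal P$. If $\partial M\neq\emptyset$, then $B_n(M)$ is the kernel of the forgetful map $\mathrm{Mod}(M,\mathcal P)\to\mathrm{Mod}(M)$.

Lawrence [La] let $B_n$ act on the twisted homology of the space of pairs of points of a punctured disc. Bigelow [Bi] and Krammer [Kr] proved that this action is faithful. We call it the *LKB representation*, and we always take its parameters $q,t\in\mathbb C$ to be algebraically independent. Its faithfulness implies the linearity of the braid groups of planar surfaces and of the projective plane (see [GG]). Mapping class groups of genus one with at most three punctures and boundary components are also linear [So].

One would like to carry this construction over to other surfaces. An and Ko [AK], and then Bellingeri, Godelle and Guaschi [BGG], showed that its rank one coefficient system does not extend. An and Ko replaced it by the group ring of a Heisenberg group, and Blanchet, Palmer and Shaukat [BPS] did the same for mapping class groups. Detcherry and Martel [DM] proved that the latter representations are faithful on a subgroup isomorphic to a planar pure braid group.

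This leaves two questions. Can the LKB representation be extended by *any* finite-dimensional representation? Can a representation with nilpotent coefficients be faithful in positive genus? We answer the first for all orientable surfaces, and the second in genus one, for a coefficient group different from that of [AK, BPS].

These results fall short of the main problem of the subject. We do not decide whether braid groups in genus at least two, or mapping class groups in genus one, are linear over a field. We do show that a faithful representation of the former cannot be obtained by extending that of the disc.

The results are stated in Section 2. Section 3 describes a method for proving that translation lengths vanish, which Section 4 applies in genus at least two. Section 5 constructs the extension in genus one, and Section 6 proves the faithfulness theorem.

## 2 Statements

**Theorem 2.1.** *Let $n\ge2$, and suppose that $M$ is not the sphere. The following are equivalent.*

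1. *The genus of $M$ is at most one.*
2. *There is a finite-dimensional complex representation of $B_n(M)$ whose restriction to $B_n$ has the LKB representation as a direct summand.*
3. *In some finite-dimensional representation of $B_n(M)$, over some field, $\sigma_1$ has an eigenvalue which is not a root of unity.*

Clearly (2) implies (3). That (3) implies (1) is part of the next result.

**Theorem 2.2.** *Let $n\ge2$, and let $M$ have genus at least two.*

(a) *In every finite-dimensional representation of $B_n(M)$, the eigenvalues of $\sigma_1$ are roots of unity.*

(b) *In every action of $B_n(M)$ by semisimple isometries on a complete CAT(0) space, $\sigma_1$ fixes a point.*

**Corollary 2.3.** *Under the same hypotheses, $B_n(M)$ is not a CAT(0) group. No subgroup of finite index of $B_n(M)$ embeds in a linear group of positive characteristic, in a compact Lie group, or in an Artin braid group.*

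For mapping class groups, results of this kind are due to Kapovich and Leeb [KL], Bridson [Br] and Button [But]. On a closed surface one can argue with the fundamental group of the unit tangent bundle, a central extension that does not virtually split. For the braid groups of a surface with boundary that extension splits, and we use a relation involving several centralizers instead. The idea of comparing translation lengths in several flats goes back to Gersten [Ge].

Now let $T=\mathbb R^2/\mathbb Z^2$, and let $M$ be $T$ minus the image of the square $(-\frac14,\frac14)^2$. The translates of this square are called *holes*. Let $\hat M$ and $\hat{\mathcal P}$ be the preimages of $M$ and $\mathcal P$ in the plane. Let $C$ be the space of unordered pairs of distinct points of $M\setminus\mathcal P$. It has the regular covering
$$\hat C=\{(x,y)\in(\hat M\setminus\hat{\mathcal P})^2 : x-y\notin\mathbb Z^2\},$$
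with group $\mathbb Z^2\wr\mathbb Z/2$. To a loop in $\hat C$ we attach two integers:

- $\alpha$, the sum of the winding numbers of $x$ and of $y$ about all points of $\hat{\mathcal P}\cup\mathbb Z^2$;
- $\beta$, the sum of the winding numbers of $x-y$ about all points of $\mathbb Z^2$.

The group $\pi_1\hat C$ is normally generated by meridians. The homomorphism $(\alpha,\beta)$ sends the meridians of holes and marked points to $(1,0)$, and those of the sets $x-y=v$ to $(0,1)$. It is therefore invariant under covering transformations and under lifts of mapping classes.

Let $\Gamma$ be the quotient of $\pi_1C$ by the kernel of $(\alpha,\beta)$. It is a central extension
$$1\longrightarrow\mathbb Z^2\longrightarrow\Gamma\longrightarrow\mathbb Z^2\wr\mathbb Z/2\longrightarrow1,$$
so it has a two-step nilpotent subgroup of index two. Unlike in [AK, BPS], the holes count in $\alpha$ with the same sign as the marked points.

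Take the base point of $C$ on $\partial M$. Then $\mathrm{Mod}(M,\mathcal P)$ acts on $\Gamma$, and it acts semilinearly on the Borel–Moore homology
$$H=H_2^{BM}(C;\mathbb Z[\Gamma]).$$

**Theorem 2.4.** *For $n\ge2$, the $\mathbb Z[\Gamma]$-module $H$ is free of rank $\binom{n+2}{2}$, and $\mathrm{Mod}(M,\mathcal P)$ acts faithfully on it.*

## 3 A method for bounding translation lengths

A *length form* on a group $G$ assigns a real number $\langle g,h\rangle$ to each pair of commuting elements, so that:

- $\langle g,h\rangle=\langle h,g\rangle$;
- the value is unchanged by simultaneous conjugation of $g$ and $h$;
- for each $g$, the map $h\mapsto\langle g,h\rangle$ is a homomorphism on the centralizer of $g$.

**Lemma 3.1.**

(a) *Let $G$ act linearly on a finite-dimensional space over an algebraically closed field with an absolute value. Then $G$ has a length form with $\langle g,g\rangle=\sum(\log|\lambda|)^2$, the sum being over the eigenvalues of $g$, with multiplicity.*

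(b) *Let $G$ act by semisimple isometries on a complete CAT(0) space. Then $G$ has a length form for which $\langle g,g\rangle$ is the square of the translation length $|g|$.*

*Proof.* (a) Let $E_\lambda$ be the generalized eigenspaces of $g$, and put
$$\langle g,h\rangle=\sum_\lambda\log|\lambda|\cdot\log|\det(h|_{E_\lambda})|.$$
This is additive in $h$ and invariant under conjugation. If $g$ and $h$ are triangularized together, with diagonal entries $\lambda_i$ and $\mu_i$, it equals $\sum\log|\lambda_i|\log|\mu_i|$, which is symmetric.

(b) If $g$ is elliptic, put $\langle g,h\rangle=0$. Otherwise the set of minimal displacement of $g$ splits as $Y\times\mathbb R$, with $g$ translating the second factor by $|g|$. An element $h$ commuting with $g$ acts on this set as a semisimple isometry $h_Y$ of $Y$ times a translation by some $\tau(h)$ [BH, II.6]. Put $\langle g,h\rangle=|g|\,\tau(h)$.

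A fixed point or an axis of $h_Y$, multiplied by $\mathbb R$, is a flat on which both $g$ and $h$ act by translations. The number $\langle g,h\rangle$ is the inner product of the two translation vectors, so it is symmetric. $\square$

Thus both parts of Theorem 2.2 reduce to one statement about length forms.

## 4 Surfaces of genus at least two

**Proposition 4.1.** *If $M$ has genus at least two and $n\ge2$, every length form on $B_n(M)$ satisfies $\langle\sigma_1,\sigma_1\rangle=0$.*

*Proof.* Choose a subsurface $\Sigma\subset M$ of genus two with one boundary component, which contains the support of $\sigma_1$ and no marked points other than $P_1,P_2$. Pull the length form back to $B_2(\Sigma)$, viewed as a subgroup of $\mathrm{Mod}(\Sigma,\{P_1,P_2\})$. We write $T_c$ for the Dehn twist about a curve $c$. The element $z=\sigma_1^2$ is the twist about the boundary of a disc $D$ containing $P_1$ and $P_2$.

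**Step 1.** As the genus is two, there is a pair of pants $Y\subset\Sigma$ containing $D$ whose boundary curves $c_1,c_2,c_3$ are all nonseparating in $\Sigma$. Orient them so that $Y$ lies on their left.

The lantern relation in $Y\setminus D$ [FM, Section 5.1] reads
$$T_{c_1}T_{c_2}T_{c_3}\,z=T_{c_1'}T_{c_2'}T_{c_3'},$$
where $c_i$ and $c_i'$ bound an annulus containing $D$. The element $d_i=T_{c_i'}T_{c_i}^{-1}$ is a braid, it commutes with $z$, and $z=d_1d_2d_3$. Hence
$$\langle z,z\rangle=\langle d_1,z\rangle+\langle d_2,z\rangle+\langle d_3,z\rangle. \tag{1}$$

**Step 2.** Fix $i$ and drop it from the notation. In the annulus between $c$ and $c'$, with its two marked points, the lantern relation becomes $T_cT_{c'}=z\,T_eT_{e'}$. Here $e$ and $e'$ are core curves separating the marked points. After renaming these points if necessary, $P_1$ lies between $c$ and $e$, and $P_2$ lies between $c$ and $e'$. Put
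$$u=T_eT_c^{-1},\qquad v=T_{c'}T_e^{-1},\qquad u'=T_{c'}T_{e'}^{-1},\qquad v'=T_{e'}T_c^{-1}.$$
Then $u,u'$ push $P_1$ around the annulus, and $v,v'$ push $P_2$ around it. We choose the convention for twists so that these pushes follow the orientation of $c$. We have
$$d=uv=vu=u'v'=v'u',\qquad z=u'u^{-1},$$
and $d$ commutes with all four pushes. Therefore
$$\langle d,z\rangle=\langle d,u'\rangle-\langle d,u\rangle=\langle u',u'\rangle+\langle u',v'\rangle-\langle u,u\rangle-\langle u,v\rangle .$$

Let $\gamma$ be the simple loop along which $u$ pushes $P_1$. Then $v$ pushes $P_2$ along a parallel copy $\gamma^+$ on its left. In the pair $(u',v')$, the point $P_2$ runs on the right of $P_1$.

Since $\gamma$ is nonseparating, $P_2$ can be carried from the right of $\gamma$ to its left without crossing it. So some braid conjugates $(u',v')$ to a pair $(u,v'')$, where $v''$ pushes $P_2$ along a loop of $\Sigma\setminus\gamma$ freely homotopic there to the right-hand copy $\gamma^-$. It follows that
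$$\langle d,z\rangle=\langle u,v''\rangle-\langle u,v\rangle .$$

All pushes of $P_2$ in $\Sigma\setminus\gamma$ commute with $u$. On them, $\langle u,\cdot\rangle$ is a homomorphism to $\mathbb R$, so it factors through $H_1(\Sigma\setminus\gamma)$. In this group $[\gamma^-]-[\gamma^+]=[\partial\Sigma]$. Hence
$$\langle d,z\rangle=\langle u,w\rangle, \tag{2}$$
where $w$ is any push of $P_2$ along a loop of $\Sigma\setminus\gamma$ freely homotopic to $\partial\Sigma$.

**Step 3.** By invariance under conjugation, we may evaluate the right side of (2) at any base configuration. Place $P_2$ in a collar of $\partial\Sigma$ and $P_1$ outside it, and let $w$ be the push of $P_2$ around the collar.

This $w$ commutes with every push of $P_1$ outside the collar. So $\langle w,\cdot\rangle$ defines a homomorphism $\varphi:H_1(\Sigma)\to\mathbb R$, which does not depend on $i$. Equation (2) now says that $\langle d_i,z\rangle=\varphi([c_i])$.

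The three curves bound $Y$, so $[c_1]+[c_2]+[c_3]=0$. By (1), $4\langle\sigma_1,\sigma_1\rangle=\langle z,z\rangle=0$. $\square$

*Proof of Theorem 2.2.* Part (b) follows from Lemma 3.1(b) and Proposition 4.1.

For (a), suppose that an eigenvalue $\lambda$ of $\sigma_1$ is not a root of unity. The matrix entries of the representation, together with $\lambda$, generate a finitely generated field. This field has an absolute value with $|\lambda|\ne1$ [Ti, Lemma 4.1], which extends to an algebraic closure. Lemma 3.1(a) then gives $\langle\sigma_1,\sigma_1\rangle>0$, contradicting Proposition 4.1. $\square$

*Proof of Corollary 2.3.* The element $\sigma_1$ has infinite order, since $\sigma_1^2$ acts as a Dehn twist about an essential curve. A proper cocompact action on a CAT(0) space is semisimple and has finite stabilizers, so Theorem 2.2(b) excludes it.

A faithful representation of a subgroup of finite index induces a faithful one of $B_n(M)$, which is unitary if the first one is. By Theorem 2.2(a), some power of $\sigma_1$ is unipotent in it. But unipotent matrices have finite order in positive characteristic, and are trivial in a unitary group. Finally, the LKB representation is unitary for suitable parameters [Bud], so Artin braid groups embed in unitary groups. $\square$

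## 5 Surfaces of genus at most one

We prove that (1) implies (2) in Theorem 2.1. Every surface of genus at most one, other than the sphere, embeds in the torus $T$. It is therefore enough to construct a representation of $B_n(T)$.

**Step 1.** By [GM, Theorem 2.1], $B_2(T)$ is generated by $\sigma,a_1,a_2$. Writing $A_1=\sigma^{-1}a_2^{-1}\sigma^{-1}$ and $A_2=\sigma^{-1}a_1\sigma^{-1}$, the defining relations are
$$a_1a_2a_1^{-1}a_2^{-1}=\sigma^2,\qquad a_1A_2=A_2a_1,\qquad a_2A_1=A_1a_2,$$
$$a_1A_1=\sigma^2A_1a_1,\qquad a_1a_2A_2=\sigma^2A_2a_1a_2 .$$
For $s\in\mathbb C^*$, consider the matrices
$$\sigma=\begin{pmatrix}s&0\\0&-s^{-1}\end{pmatrix},\qquad a_1=\begin{pmatrix}0&s\\-s^{-1}&0\end{pmatrix},\qquad a_2=\begin{pmatrix}s^{-1}&0\\0&s\end{pmatrix}.$$
They satisfy the first relation, and they give $A_1=a_2$ and $A_2=a_1^{-1}$. The other four relations follow.

We obtain a local system $U_s$ of rank two on the space of unordered pairs of points of $T$. On the pairs lying in an open disc $D$, it is the sum of two systems of rank one. The first of these has monodromy $s$ along the half twist.

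**Step 2.** Choose $r$ with $r^2=q$. Consider the space of all pairs $(Z,\{x,y\})$ in which $Z\subset T$ has $n$ elements and $x,y$ are distinct points of $T\setminus Z$. On it, form the local system
$$\mathcal L=U_t(\{x,y\})\otimes\bigotimes_{p\in Z}U_r(\{x,p\})\otimes U_r(\{y,p\}).$$
This space fibres over the space of the sets $Z$. Let $C_T$ be the fibre over $\mathcal P$. Then $B_n(T)$ acts by monodromy on $H_2^{BM}(C_T;\mathcal L)$. This vector space is finite-dimensional, because $C_T$ is the complement of a subpolyhedron in a compact polyhedron.

Let $D\supset\mathcal P$, and let $C_D\subset C_T$ be the open set of pairs contained in $D$. When all points lie in $D$, the product of the first summands from Step 1 is a direct summand $\mathcal L_0$ of $\mathcal L$. Its monodromy is $q$ when $x$ circles a marked point, and $t$ when $x$ and $y$ are exchanged. So $H_2(C_D;\mathcal L_0)$ is the LKB representation, as defined in [Bi].

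Inclusion and restriction give $B_n$-equivariant maps
$$H_2(C_D;\mathcal L_0)\longrightarrow H_2^{BM}(C_T;\mathcal L)\longrightarrow H_2^{BM}(C_D;\mathcal L_0),$$
whose composite is the natural map from homology to Borel–Moore homology. For a generic rank one system on the complement of a hyperplane arrangement, that map is an isomorphism [Ko]. This applies to the double cover of $C_D$ by ordered pairs, and hence to $C_D$.

The LKB representation is therefore a direct summand. Together with Theorem 2.2, this proves Theorem 2.1. $\square$

## 6 Faithfulness in genus one

In this section $M$, $C$, $\Gamma$ and $H$ are as in Theorem 2.4.

**Step 1: the module and the pairing.** By an *arc* we mean an embedded arc in the interior of $M$ that joins two distinct marked points and contains no others. A *noodle* is a properly embedded arc with both ends on $\partial M$ that avoids $\mathcal P$.

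Choose a graph $G\subset M$ with vertex set $\mathcal P$, whose $n+1$ edges are arcs, and whose complement is a collar $S^1\times(0,1]$ of $\partial M$. The pairs lying on $G$ form a closed subset of $C$, which is a disjoint union of $\binom{n+2}{2}$ open $2$-cells.

The pairs with exactly one point in the collar, and those with both points there, form two strata. Each is a product with $(0,1]$, by rescaling the collar coordinate, and so has no Borel–Moore homology. Lifts of the cells therefore form a basis of $H$ (compare [AK, BPS]).

For an arc $b$, let $S(b)\subset C$ be the open triangle of pairs of points of $b$. A lift of it to the $\Gamma$-cover gives a class $[b]\in H$, defined up to a unit.

For a noodle $a$ with a parallel copy $a'$, the square $a\times a'\subset C$ has its boundary in $\partial C$. Intersecting $[b]$ with the lifts of this square gives an element
$$(b,a)\in\mathbb Z[\Gamma].$$
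Up to units, it depends only on $[b]$ and on the isotopy class of $a$. It is a sum of terms $\pm g$, one for each pair $(p,p')$ with $p\in b\cap a$ and $p'\in b\cap a'$. Two terms differ by the class of the loop that joins the corresponding points in $S(b)$ and returns in $a\times a'$.

The same construction in a punctured disc gives a pairing with values in $\mathbb Z[q^{\pm1},t^{\pm1}]$. There a loop is sent to $q^kt^l$, where $k$ is its total winding number about the punctures and $l$ is the number of half turns of $x-y$. We shall use the following result.

**Bigelow's Key Lemma** [Bi, Section 3]. *In a punctured disc, the pairing of an arc and a noodle vanishes if and only if the arc can be isotoped off the noodle.*

Bigelow takes a parallel copy of the arc rather than of the noodle. If one takes parallel copies of both, then cutting a square along its diagonal shows that either pairing is multiplied by a unit times $1\pm t$. So the two versions vanish together.

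**Step 2: reduction to the disc.**

**Proposition 6.1.** *Let $a$ be a nonseparating noodle in $M$. If $(b,a)=0$, then $b$ can be isotoped off $a$.*

*Proof.* Up to sliding endpoints along $\partial M$, mapping classes act transitively on nonseparating noodles. We may therefore assume that the marked points lie at height $\frac12$, and that $a$ and $a'$ are the images of the horizontal sides $\hat a,\hat a'$ of the rectangle
$$A=[\tfrac14,\tfrac34]\times[\tfrac1{10},\tfrac15].$$
Put $b$ in minimal position with $a$, crossing the image of $A$ in vertical segments. Suppose that $b$ meets $a$.

Order $\mathbb Z^2$ by declaring $v=(v_1,v_2)>0$ if $v_2>0$, or if $v_2=0$ and $v_1>0$. Choose the lift $\hat b\subset\mathbb R^2$ of $b$, endpoints included, which meets $A$ but meets no $A+v$ with $v>0$.

*Claim. If $y\in\hat b\cap A$ and $v\in\mathbb Z^2\setminus\{0\}$, then $y+v$ lies in the unbounded component of the complement of $\hat b\cup A$.*

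Suppose first that $v>0$. The horizontal half-line going right from $y+v$ is contained in closed holes and in rectangles $A+w$ with $w>0$. It misses both $\hat b$ and $A$.

Suppose now that $v<0$. The connected set $\hat b+v$ contains $y+v$. It misses $\hat b$, because $b$ is embedded, and it misses $A$, by the choice of $\hat b$.

Let $Q$ be the convex hull of $\hat b$. The compact set $Q\cup A$ is star-shaped about $y$, so its complement is connected. Hence every bounded component of the complement of $\hat b\cup A$ lies in $Q$. If $\hat b+v$ were in such a component, we would have $Q+v\subset Q$, which is impossible. This proves the claim.

Call a term of $(b,a)$ *extremal* if the lifts of both $p$ and $p'$ to $\hat b$ lie in $A$. The total displacement of the two points defines a homomorphism $\Gamma\to\mathbb Z^2$. By the choice of $\hat b$, it takes one value on the extremal terms and other values on all remaining terms. So the extremal terms cancel among themselves.

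Take two extremal terms with the same element of $\Gamma$. The loop joining them lifts to a loop $\ell$ of pairs in the plane, which runs first in $\hat b$ and then in $A$. It does not exchange the two points, and $\alpha(\ell)=\beta(\ell)=0$.

We show that along $\ell$, the difference $x-y$ has winding number zero about each $v\ne0$. The function $x-y-v$ vanishes neither on $\hat b\times\hat b$ nor on $A\times A$, and it is constant on the diagonal. Choose a branch of its argument on each of these two contractible sets, with the same value on the diagonal.

At a pair $(x,y)$ with $x,y\in\hat b\cap A$, the two branches differ by $2\pi$ times a winding number about $y+v$. It is that of the loop going from $y$ to $x$ along $\hat b$ and returning in $A$, and it is zero by the claim. So the branches agree at the two points where $\ell$ passes from one set to the other, and the assertion follows.

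Since $\beta(\ell)=0$, the difference $x-y$ does not wind about $0$ either. Now take a large round disc $\Omega$ containing $\hat b\cup A$ and the origin, punctured at the points of $\hat{\mathcal P}\cup\mathbb Z^2$ that it contains. We have shown that extremal terms which are equal in $\Gamma$ have the same monomial $q^kt^l$ in $\Omega$. The intersection signs are unchanged by lifting. So the planar intersection sum of $S(\hat b)$ with $\hat a\times\hat a'$ is zero.

Extend $\hat a$ to a ray $R$, as follows. On the left, continue inside the hole to the puncture at the origin. On the right, continue horizontally to $\partial\Omega$. The arc $\hat b$ meets $R$ only along $\hat a$.

Let $N$ be the noodle bounding a thin neighbourhood of $R$, and let $N'$ be a parallel copy. Each of them crosses $A$ twice. The intersection of $S(\hat b)$ with $N\times N'$ therefore splits into four sums, each of which is a unit times the sum that we have just shown to be zero.

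By Bigelow's Key Lemma, $\hat b$ can be isotoped off $N$ in $\Omega$. Neither endpoint of $\hat b$ is the origin, so it can also be isotoped off $R$. Thus $\hat b$ and $R$ bound a bigon containing no puncture. Its side on $R$ lies in $\hat a$, and it contains no hole.

Projecting to $M$, we find two distinct points of $b\cap a$ joined by subarcs of $b$ and of $a$ that are homotopic in $M\setminus\mathcal P$. This contradicts minimal position [FM, Section 1.2]. $\square$

**Step 3: proof of Theorem 2.4.** Let $\psi\in\mathrm{Mod}(M,\mathcal P)$ act trivially on $H$. The action is semilinear and $H$ is a nonzero free module, so $\psi$ acts trivially on $\Gamma$. In particular, it acts trivially on $H_1(M)=\mathbb Z^2$.

Let $b$ be an arc. There is a family of pairwise disjoint nonseparating noodles, all disjoint from $b$, with the following property: one complementary component is a disc containing $b$ and no other marked point, and every other component contains at most one marked point. When $b$ is a short horizontal segment and the other marked points lie at distinct heights, noodles parallel to a horizontal one will do. Any arc can be brought to that position by a mapping class.

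The class $[\psi(b)]$ is a unit times $[b]$, so $(\psi(b),a)=0$ for every noodle $a$ of the family. By Proposition 6.1, $\psi(b)$ can be isotoped off each of these noodles, and hence off their union. It then lies in the only component with two marked points, so it is isotopic to $b$.

Applying this to the edges of $G$, we may assume that $\psi$ preserves each edge [FM, Section 2.3]. If $n\ge3$, two edges share exactly one vertex. That vertex is fixed, and by connectedness so are all the others. If $n=2$, exchanging the vertices would reverse all three edges and act as $-1$ on $H_1(M)$, which we have excluded.

So we may assume that $\psi$ is the identity on $G$. Then $\psi=T_{\partial M}^{\,k}$ for some $k$.

The boundary twist multiplies $[b]$ by the element $g\in\Gamma$ given by a loop in which both points go once around $\partial M$. This loop lifts to a loop in $\hat C$ with $\alpha=\pm2$, so $g$ has infinite order. If $b$ is an edge of $G$, then $[b]$ is a basis element of $H$, and $g^k[b]=[b]$ forces $k=0$. Hence $\psi$ is trivial. $\square$
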